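# Darboux transformations for null nets in $\mathbf R^{p,q}$ and isometric immersion of space forms with arbitrary normal curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjugate nets in $\mathbf R^{p,q}$ with totally null tangent spaces are constructed by Darboux transformations and by a linear integral equation with free data. Every such net is shown to arise from this equation. This gives a local formula for all isometric immersions of space forms $M_n(K)\to M_{n+r}(K)$ with the least possible relative nullity $n-r$, with no condition on the normal bundle. These immersions are locally limits of algebraic ones. When $r=n$, every germ extends to a proper isometric embedding of the whole space form if $K\le0$, and to an isometric immersion of the punctured sphere if $K=1$.

## 1 Introduction

Let $M_n(K)$ be the simply connected space form of dimension $n$ and curvature $K=0,\pm1$. Terng [15] found a Lax set for the local isometric immersions $M_n(K)\to M_{2n}(K)$ with flat normal bundle and linearly independent curvature normals. Zhou [18] constructed Darboux matrices of degree 2 for the twisted $so(p,q)$ system and used them to transform these immersions explicitly. Later work developed the dressing action [3], generators of the rational loop groups [8] and a vectorial Ribaucour transformation preserving constant curvature [11]. A global description for $\mathbf R^2\to\mathbf R^4$ is given in [10].

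The immersions of space forms in these works have flat normal bundle. This is a strong restriction. Such immersions depend on functions of one variable, whereas in Cartan's analysis [4] the general analytic immersion $M_n(K)\to M_{2n}(K)$ depends on functions of two variables. Without this restriction, local parametrizations are known for flat surfaces in $\mathbf R^4$ [7] and for generic flat Euclidean submanifolds of codimension two [9, Corollary 18]. We know of none in general codimension.

Here we remove the assumption on the normal bundle, in every dimension and for every $K$. There are three results.

1. Every isometric immersion $M_n(K)\to M_{n+r}(K)$, $r\le n$, with relative nullity $n-r$ is given locally by one formula. It requires only quadratures and a linear Fredholm equation with free data (Theorems 3 and 5).
2. Polynomial data give algebraic immersions in closed form. These are locally dense in the $C^\infty$ topology and realize every finite jet (Theorems 4 and 5).
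3. For $r=n$, every germ is a piece of a proper isometric embedding of $M_n(K)$ if $K\le0$, and of an isometric immersion of $S^n$ minus a point if $K=1$ (Theorem 6).

The method is to regard the graph of the immersion as a totally null submanifold of a pseudo-Euclidean space, using Pogorelov's map [14] when $K\ne0$. The spectral parameter is then replaced by $r$ arbitrary functions.

Several tools are borrowed. The formula of §3.1 is the vectorial Ribaucour formula of [12, 5], applied to the null graph instead of the immersion. The integral equation of §3.2 belongs to the dressing method used by Zakharov for orthogonal nets [16], with a third order differential reduction of the kind introduced in [17]. For two variables and $p+q=6$, the relation between third order reductions and isotropic congruences is due to Bogdanov and Ferapontov [1]. The main step below is the proof that the construction gives every smooth solution.

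§2 contains the lemmas on the linear system. §3 constructs the transformations, proves that they give all null nets, and recovers Zhou's transformation of the position vector. §4 treats the immersions and gives examples.

## 2 Linear system

Let $V=\mathbf R^{p,q}$ and $\mathcal I=I_1\times\dots\times I_r$, where each $I_i$ is a compact interval with $0$ in its interior. All data are smooth and all integrals are oriented. We write $\partial_i=\partial/\partial x_i$, $X_i'=\partial_iX_i$, $X_i''=\partial_i^2X_i$, and
$$e(s,t)=\tfrac12(s-t)^2 .$$

A *null frame* consists of maps $X_1,\dots,X_r:\mathcal I\to V$ such that
$$\partial_jX_i=\beta_{ij}X_j\quad(i\ne j),\qquad \langle X_i,X_j\rangle=0\quad(\text{all } i,j),\qquad \langle X_i',X_i'\rangle=1. \tag{1}$$
A *null net* is a map $Y:\mathcal I\to V$ with $\partial_iY=\rho_iX_i$ for some null frame and some functions $\rho_i$.

**Lemma 1.** *The first two conditions in (1) imply that $\langle X_i',X_i'\rangle$ depends only on $x_i$. For a null frame,*
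$$\langle X_i',X_j\rangle=0,\qquad \langle X_i',X_j'\rangle=\delta_{ij}=-\langle X_i'',X_j\rangle .$$

*Proof.* Applying $\partial_i$ to $\langle X_i,X_j\rangle=0$ gives $\langle X_i',X_j\rangle=0$. For $j\ne i$, the vector $\partial_jX_i'=\partial_i(\beta_{ij}X_j)$ is a combination of $X_i$ and $X_j$. Hence $\partial_j\langle X_i',X_i'\rangle=0$. The other identities follow by applying $\partial_j$ and $\partial_i$ to $\langle X_i',X_j\rangle=0$. ∎

In particular the $X_i$ are linearly independent. Cross differentiation gives $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$ for distinct $i,j,k$. These are the integrability conditions of the linear systems
$$\partial_j\eta_i=\beta_{ij}\eta_j\qquad(i\ne j), \tag{2}$$
$$\partial_j\xi_i=\beta_{ji}\xi_j\qquad(i\ne j). \tag{3}$$
The coefficients $\rho_i$ of a null net solve (3). For any solutions of (2) and (3), the form $\sum\eta_i\xi_i\,dx_i$ is closed.

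We use Darboux's existence theorem [6, Livre III] in the following form. Fix a point of $\mathcal I$, and prescribe the $i$th unknown on the $x_i$-line through it, for each $i$. Then (2), and likewise (3), has a unique solution, which depends smoothly on the point and the data. Since the systems are linear, the solution exists on all of $\mathcal I$.

For a kernel $A_{ij}(s,t)$ on $I_i\times I_j$, define an operator on $\bigoplus_i C(I_i)$ by
$$(\mathcal A_xa)_i(s)=\sum_j\int_0^{x_j}A_{ij}(s,t)a_j(t)\,dt .$$
We call $A$ *admissible* if $1-\mathcal A_x$ is invertible for all $x\in\mathcal I$. Every kernel becomes admissible after shrinking $\mathcal I$.

Where the inverse exists, put $R_{\cdot j}(x;\cdot,t)=(1-\mathcal A_x)^{-1}A_{\cdot j}(\cdot,t)$. Then $u=(1-\mathcal A_x)^{-1}a$ satisfies
$$u_i(x;s)=a_i(s)+\sum_j\int_0^{x_j}R_{ij}(x;s,t)a_j(t)\,dt,\qquad
\partial_ku_i(x;s)=R_{ik}(x;s,x_k)\,u_k(x;x_k). \tag{4}$$
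Smoothness in $x$ follows from the substitution $t=x_j\tau$, which gives an equation on a fixed interval. The second formula follows by differentiating $(1-\mathcal A_x)u=a$.

For functions $L_{ij}(x,t)$ on $\mathcal I\times I_j$, put
$$\mathcal T_ia=a_i(x_i)+\sum_k\int_0^{x_k}L_{ik}(x,t)a_k(t)\,dt .$$
Consider the relation
$$L_{ij}(x,t)=\mathcal T_iA_{\cdot j}(\cdot,t). \tag{5}$$
It implies
$$\mathcal T_i(1-\mathcal A_x)a=a_i(x_i). \tag{6}$$
Where $1-\mathcal A_x$ is invertible, (5) is therefore equivalent to $L_{ij}(x,t)=R_{ij}(x;x_i,t)$, and then $\mathcal T_ia=u_i(x;x_i)$.

At the point of the $i$th axis with $x_i=s$, we write $\ell_i(s,t)$ for $L_{ii}(x,t)$ and $\mathcal T_i^s$ for $\mathcal T_i$. Thus
$$\mathcal T_i^sa=a_i(s)+\int_0^s\ell_i(s,t)a_i(t)\,dt, \tag{7}$$
which is an invertible Volterra transformation of $a_i$.

**Lemma 2.** *Given a null frame and arbitrary functions $\ell_i$ on $I_i\times I_i$, there is an $L$ with these axis values such that $a\mapsto(\mathcal T_ia)$ is a bijection onto the solutions of (2). Moreover, (5) holds for an admissible kernel $A$.*

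*Proof.* Fix $j$ and $t$, and take the point of the $j$th axis with $x_j=t$. Let $L_{\cdot j}(\cdot,t)$ be the solution of (2) with $L_{jj}=\ell_j(x_j,t)$ on that axis and $L_{ij}=\beta_{ij}$ on the $x_i$-line through that point, for $i\ne j$. On the hyperplane $x_j=t$, both $(L_{ij})_{i\ne j}$ and $(\beta_{ij})_{i\ne j}$ solve (2) in the remaining variables. Hence $L_{ij}(x,x_j)=\beta_{ij}(x)$.

It follows that $\partial_j\mathcal T_ia=\beta_{ij}\mathcal T_ja$ for $j\ne i$. By (7) and Darboux's theorem, each solution of (2) is obtained exactly once. Applying this to the solution $L_{\cdot j}(\cdot,t)$ defines $A$ and gives (5).

Follow a ray from $0$, where $\mathcal A_0=0$. As long as $1-\mathcal A_x$ is invertible, (4) gives
$$\partial_kR_{ij}(x;s,t)=R_{ik}(x;s,x_k)L_{kj}(x,t).$$
Since $L$ is bounded, Gronwall's inequality bounds $R$, and hence $(1-\mathcal A_x)^{-1}$. So there is no first point at which invertibility fails. ∎

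Given $A$ and $L$, put
$$P_{ij}(s,t)=\int_0^tA_{ij}(s,\tau)e(t,\tau)\,d\tau,\qquad
\Gamma_{ij}(s,t)=P_{ij}(s,t)+P_{ji}(t,s)-\delta_{ij}e(s,t), \tag{8}$$
$$w^i_k(t)=\delta_{ik}e(x_i,t)+\int_t^{x_k}L_{ik}(x,\tau)e(\tau,t)\,d\tau .$$
For a function $\ell$ of two variables, put
$$\begin{aligned}J[\ell](s,t)={}&-e(s,t)+\int_s^t\ell(s,\sigma)e(\sigma,t)\,d\sigma-\int_s^t\ell(t,\tau)e(s,\tau)\,d\tau\\&+\int_s^t\!\!\int_s^\tau\ell(s,\sigma)\ell(t,\tau)e(\sigma,\tau)\,d\sigma\,d\tau .\end{aligned}$$
This is symmetric in $s,t$ and equals $-e(s,t)+O(|t-s|^3)$.

**Lemma 3.** *Suppose (5) holds. Then*
$$\mathcal T_ia=\sum_k\int_0^{x_k}a_k'''(t)w^i_k(t)\,dt\qquad\text{if all } a_k(t)=O(t^3), \tag{9}$$
$$\mathcal T_i\Gamma_{\cdot k}(\cdot,t)=-\big((1-\mathcal A_x)w^i\big)_k(t). \tag{10}$$
*With one operator acting on each variable of $\Gamma$,*
$$(\mathcal T_i\otimes\mathcal T_j)\Gamma=0,\qquad(\mathcal T_i^s\otimes\mathcal T_i^t)\Gamma=J[\ell_i](s,t). \tag{11}$$

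*Proof.* For (9), insert $a_k(s)=\int_0^sa_k'''(t)e(s,t)\,dt$ and change the order of integration.

Now apply $\mathcal T_i$ to the three terms of $\Gamma_{\cdot k}(\cdot,t)$. By (5), the first gives $\int_0^tL_{ik}(x,\tau)e(t,\tau)\,d\tau$. Its sum with the contribution of the third is $-w^i_k(t)$. By (9), the second gives $(\mathcal A_xw^i)_k(t)$. This proves (10).

By (6), $(\mathcal T_i\otimes\mathcal T_j)\Gamma=-w^i_j(x_j)=0$. Finally, let $x$ be the point $s$ of the $i$th axis. Then (5) gives
$$\mathcal T_i^t(1-\mathcal A_x)w^i=w^i_i(t)+\int_s^t\ell_i(t,\tau)w^i_i(\tau)\,d\tau .$$
Here $w^i_i(t)=e(s,t)-\int_s^t\ell_i(s,\sigma)e(\sigma,t)\,d\sigma$, so the right side is $-J[\ell_i](s,t)$. ∎

**Lemma 4.** *Let $S$ be a symmetric function on $I_i\times I_i$ with $S=-e+O(|t-s|^3)$. Then $S=J[\ell]$ for some smooth $\ell$.*

*Proof.* A symmetric function which is $O(|t-s|^k)$ with $k$ odd is also $O(|t-s|^{k+1})$. In particular $S-J[0]=O(|t-s|^4)$. For odd $k$, adding $d(s)(t-s)^k$ to $\ell(s,t)$ changes $J[\ell]$ by
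$$\frac{2\,k!}{(k+3)!}\,d(s)(t-s)^{k+3}+O(|t-s|^{k+4}).$$
So the Taylor coefficients of $S-J[\ell]$ along the diagonal can be removed one after another. By Borel's lemma there is a smooth $\ell$ for which $D=S-J[\ell]$ vanishes to infinite order on the diagonal.

Next add a function $\tilde\ell(s,t)$ which is zero for $t\le s$. For $s\le t$, this changes $J$ by exactly
$$\int_s^t\tilde\ell(s,\sigma)v(\sigma,t)\,d\sigma,\qquad v(\sigma,t)=e(\sigma,t)+\int_\sigma^t\ell(t,\tau)e(\sigma,\tau)\,d\tau .$$
Since $v=e+O(|t-\sigma|^3)$, the change equals $D$ if and only if
$$\tilde\ell(s,t)+\int_s^t\tilde\ell(s,\sigma)\,\partial_t^3v(\sigma,t)\,d\sigma=\partial_t^3D(s,t)\qquad(s\le t).$$
This Volterra equation has a smooth solution which vanishes to infinite order on the diagonal. Its extension by zero is smooth. Thus $J[\ell+\tilde\ell]=S$ for $s\le t$, and by symmetry everywhere. ∎

## 3 Darboux transformations

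### 3.1 Construction of Darboux transformation of finite rank

Let $Y$ be a null net, and let $(\xi_i)$ be a solution of (3) whose components are row vectors of length $N$. Define $F:\mathcal I\to\mathrm{Hom}(\mathbf R^N,V)$ by $\partial_iF=X_i\xi_i$, with any initial value. Put $\eta_i=F^*X_i$, where $F^*$ is the adjoint.

Since the $X_i$ span a null space, $\partial_k\eta_i=F^*\partial_kX_i$ for all $k$. So $(\eta_i)$ solves (2), and we can integrate
$$\partial_i\Omega=\eta_i\xi_i,\qquad\partial_i\varphi=\rho_i\eta_i .$$
Choose $\Omega(0)$ so that $\Omega+\Omega^T=F^*F$ at $0$. Both sides have the same derivatives, so this holds everywhere.

Where $\Omega$ is invertible, put
$$G=1-F\Omega^{-1}F^*,\qquad\widetilde X_i=GX_i,\qquad\widetilde Y=Y-F\Omega^{-1}\varphi. \tag{12}$$
The relation $\Omega+\Omega^T=F^*F$ gives $G^*G=1$. Also $\partial_k(F\Omega^{-1})=\widetilde X_k\xi_k\Omega^{-1}$. Hence, for all $i,k$,
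$$\partial_k\widetilde X_i=G\,\partial_kX_i-(\xi_k\Omega^{-1}\eta_i)\widetilde X_k,\qquad
\partial_k\widetilde Y=(\rho_k-\xi_k\Omega^{-1}\varphi)\widetilde X_k .$$
In particular, $\widetilde X_i'$ differs from $GX_i'$ by a multiple of $\widetilde X_i$, so it is a unit vector. We have proved the following.

**Theorem 1.** *Where $\det\Omega\ne0$, the Darboux matrix $G$ lies in $O(p,q)$, and (12) defines a null frame and a null net with*
$$\widetilde\beta_{ij}=\beta_{ij}-\xi_j\Omega^{-1}\eta_i,\qquad\widetilde\rho_i=\rho_i-\xi_i\Omega^{-1}\varphi .$$

### 3.2 Construction by a linear integral equation

A *seed* consists of quadratic polynomials $g_1^0,\dots,g_r^0$ with values in $V$ such that
$$\langle g_i^0(s),g_j^0(t)\rangle=-\delta_{ij}e(s,t).$$
Its $3r$ coefficients form a basis of a subspace of signature $(2r,r)$. By Witt's theorem, it is equivalent under $O(p,q)$ to
$$g_i^0(s)=\Big(\frac{1-s^2}2,\ s;\ \frac{1+s^2}2\Big) \tag{13}$$
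in $r$ mutually orthogonal copies of $\mathbf R^{2,1}$. Clearly $X_i=g_i^0(x_i)$ is a null frame.

By *data* we mean a seed together with the following functions, which are otherwise arbitrary:

- maps $c_i:I_i\to V$ divisible by $s^3$;
- real functions $B_{ij}(s,t)=-B_{ji}(t,s)$ divisible by $s^3t^3$;
- real functions $h_i$ on $I_i$.

Put
$$g_i=g_i^0+c_i,\qquad P_{ij}(s,t)=\big\langle g_i^0(s)+\tfrac12c_i(s),\,c_j(t)\big\rangle+B_{ij}(s,t),\qquad A_{ij}=\partial_t^3P_{ij}. \tag{14}$$
Suppose $A$ is admissible. Solve
$$u_i(x;s)=g_i(s)+\sum_j\int_0^{x_j}A_{ij}(s,t)u_j(x;t)\,dt, \tag{15}$$
and define
$$X_i=u_i(x;x_i),\qquad Y=\sum_j\int_0^{x_j}h_j(t)u_j(x;t)\,dt. \tag{16}$$
For $v\in V$ orthogonal to the seed, define also
$$Z_v=v+\sum_j\int_0^{x_j}\langle v,c_j'''(t)\rangle\,u_j(x;t)\,dt. \tag{17}$$

By (4), $\partial_jX_i=R_{ij}(x;x_i,x_j)X_j$ for $j\ne i$, and $\partial_kY=\rho_kX_k$ with
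$$\rho_k=h_k(x_k)+\sum_j\int_0^{x_j}h_j(t)R_{jk}(x;t,x_k)\,dt. \tag{18}$$
In the same way, $\partial_kZ_v$ is a multiple of $X_k$.

Take $L_{ij}(x,t)=R_{ij}(x;x_i,t)$, so that $X_i=\mathcal T_ig$. The functions $P$ in (8) and (14) agree, and (14) gives
$$\langle g_i(s),g_j(t)\rangle=\Gamma_{ij}(s,t). \tag{19}$$
By (11), $\langle X_i,X_j\rangle=0$. On the $i$th axis, (11) also gives $\langle X_i(s),X_i(t)\rangle=-e(s,t)+O(|t-s|^3)$. So $\langle X_i',X_i'\rangle=1$ there, and by Lemma 1 everywhere.

Finally, (10) gives $\langle X_i,u_k(x;t)\rangle=-w^i_k(t)$. Since $\langle v,X_i\rangle=\mathcal T_i\langle v,c\rangle$, formula (9) shows that $\langle Z_v,X_i\rangle=0$. This proves:

**Theorem 2.** *For any data with admissible kernel, (16) is a null frame and a null net. Each $Z_v$ is a null net on the same frame and is orthogonal to all the $X_i$.*

### 3.3 Completeness of the construction

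Now let $Y$ be any null net on $\mathcal I$ with $Y(0)=0$. We construct data for it.

On the $i$th axis, the function $\langle X_i(s),X_i(t)\rangle$ satisfies the hypothesis of Lemma 4, by Lemma 1. Write it as $J[\ell_i]$. Apply Lemma 2 with these $\ell_i$. We get $L$, an admissible kernel $A$, and curves $g_i$ with $X_i=\mathcal T_ig$.

Define $P$ and $\Gamma$ by (8), and put
$$D_{ij}(s,t)=\langle g_i(s),g_j(t)\rangle-\Gamma_{ij}(s,t)=D_{ji}(t,s).$$
By (11) and the choice of $\ell_i$, we have $(\mathcal T_i^s\otimes\mathcal T_i^t)D=0$ for all $s,t$. Since (7) is invertible, $D_{ii}=0$.

For $i\ne j$, take the point $x$ with $x_i=s$, $x_j=t$ and all other coordinates zero. By (11) and $\langle X_i,X_j\rangle=0$, we have $(\mathcal T_i\otimes\mathcal T_j)D=0$. As $D_{ii}=D_{jj}=0$, this reads
$$\begin{aligned}0={}&D_{ij}(s,t)+\int_0^sL_{ii}(x,\sigma)D_{ij}(\sigma,t)\,d\sigma+\int_0^tL_{jj}(x,\tau)D_{ij}(s,\tau)\,d\tau\\
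&+\int_0^s\!\!\int_0^t\big(L_{ii}(x,\sigma)L_{jj}(x,\tau)+L_{ji}(x,\sigma)L_{ij}(x,\tau)\big)D_{ij}(\sigma,\tau)\,d\tau\,d\sigma .\end{aligned}$$
Let $M(\theta)$ be the maximum of $|D_{ij}|$ on $|s|+|t|\le\theta$. Then $M(\theta)\le\mathrm{const}\int_0^\theta M$, so $M=0$. Thus (19) holds.

Let $g_i^0$ be the Taylor polynomial of degree 2 of $g_i$ at $0$, and put $c_i=g_i-g_i^0$. Since $P_{ij}=O(t^3)$, comparing the coefficients of $s^at^b$ with $a,b\le2$ in (19) shows that $g^0$ is a seed. Define $B$ by (14). It is divisible by $t^3$. By (19), $B_{ij}(s,t)=-B_{ji}(t,s)$, so it is divisible by $s^3t^3$. With these data, (16) gives the original frame.

On the $k$th axis, (18) is a Volterra equation for $h_k$. Solve it with the given $\rho_k$. Both sides of (18) are then solutions of (3) with the same axis values, so they agree on $\mathcal I$. Hence we have:

**Theorem 3.** *Every null net on $\mathcal I$ with $Y(0)=0$ is given on all of $\mathcal I$ by (14)–(16), for data with admissible kernel.*

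**Remark 1.** The kernel $A_{ii}$ determines $\ell_i$, and $\beta$ and the $\ell_i$ determine $L$ and $A$ as in Lemma 2. So, with the other data fixed, different choices of the $r(r-1)/2$ functions $B_{ij}(s,t)$, $i<j$, give different $\beta$.

### 3.4 Polynomial data

Suppose $c_i$, $B_{ij}$ and $h_i$ are polynomials. Choose an even $d\ge4$ which bounds their degrees. Let $a_i(s)$ be the column vector with entries $\delta_{ij}s^l$, indexed by $(j,l)$ with $1\le j\le r$ and $3\le l\le d$. Then
$$c_i(s)=F_0a_i(s),\qquad B_{ij}(s,t)=a_i(s)^Tb\,a_j(t)$$
with $F_0$ and $b$ constant and $b^T=-b$. Assume for the moment that $C=\frac12F_0^*F_0+b$ is invertible.

Apply §3.1 to the net
$$Y^0=\sum_i\int_0^{x_i}h_i(s)g_i^0(s)\,ds, \tag{20}$$
with $\xi_i=-a_i'''(x_i)^TC$, $F(0)=F_0$, $\Omega(0)=C$ and $\varphi(0)=0$. Taylor's formula gives $\eta_i=\eta_i(x_i)$, where
$$\eta_i(s)=F_0^*g_i^0(s)+C^Ta_i(s).$$
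Therefore
$$A_{ij}(s,t)=a_j'''(t)^T\eta_i(s),\qquad\Omega C^{-1}=1-\sum_j\int_0^{x_j}\eta_j(t)\,a_j'''(t)^Tdt .$$
Thus $\mathcal A_x$ has finite rank, and $1-\mathcal A_x$ is invertible exactly when $\Omega(x)$ is.

Put $\widetilde u_i(x;s)=g_i^0(s)-F\Omega^{-1}\eta_i(s)$. Direct calculation gives
$$G(0)g_i=g_i^0-F_0C^{-1}\eta_i,\qquad
\sum_j\int_0^{x_j}\widetilde u_j(x;t)\,a_j'''(t)^Tdt=F_0C^{-1}-F\Omega^{-1}.$$
So $\widetilde u$ solves (15) with $g$ replaced by $G(0)g$. Hence $\widetilde u=G(0)u$ and
$$G(0)Y=Y^0-F\Omega^{-1}\varphi. \tag{21}$$
Since $F,\Omega,\varphi$ are polynomials, $X_i$, $Y$ and $Z_v$ are rational in $x$.

Now take any null net with $Y(0)=0$, its data from Theorem 3, and an integer $k$. Keep the seed. Approximate $c_i/s^3$, $B_{ij}/s^3t^3$ and $h_i$ in $C^\infty$ by polynomials with the same $(k+3)$-jets at $0$, preserving the skew symmetry of $B$.

To make $C$ invertible, take $d>k$ and add to $b$ a small multiple of a nonsingular skew matrix which pairs $(j,l)$ with $(j,d+3-l)$. Only finitely many multiples fail, and $B$ changes only in degree $d+3$.

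Admissibility is an open condition, and the solution of (15) depends continuously on the data in $C^\infty$. By induction on the order in (15), the $k$-jets of $Y$ and $Z_v$ at $0$ depend only on the $(k+3)$-jets of the data. We obtain:

**Theorem 4.** *Let $Y$ be a null net with $Y(0)=0$, and let $k\ge1$. Then $Y$ is a limit in $C^\infty(\mathcal I)$ of rational null nets with the same $k$-jet at $0$. Up to an element of $O(p,q)$, each of them is a Darboux transform (12) of a polynomial net (20). The maps $Z_v$ are approximated at the same time by the corresponding rational maps, with the same $k$-jets.*

### 3.5 Example: the transformation of the twisted $so(p,q)$ system

In the notation of [18, §4], let $(\vec p_i,\vec q_i,\vec r)(\lambda)$ be the moving frame solving the Lax set. Put
$$X_i=(\vec q_i(1),\vec q_i(0)),\qquad Y=(\vec r(1),\vec r(0)),$$
and reverse the sign of the inner product in the second factor. This is a null net with $\beta_{ij}=-\gamma_{ji}$.

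Write $(\xi,\sqrt{-1}\,\hat\eta,\sqrt{-1}\,\zeta)$ for the solution at $\lambda=\sqrt{-1}\,\mu$ used there, so that $\Delta=\sum\xi_j^2=\sum\hat\eta_j^2+K\zeta^2$. The vector
$$f_\lambda=\mu\sum_j\hat\eta_j\vec q_j+K\mu\zeta\vec r-\lambda\sum_j\xi_j\vec p_j$$
satisfies $\partial_if_\lambda=(\lambda^2+\mu^2)\xi_i\vec q_i$ and $f_\lambda\cdot f_\lambda=(\lambda^2+\mu^2)\Delta$. So Theorem 1 applies with $N=1$ and
$$F=\Big(\frac{f_1}{1+\mu^2},\frac{f_0}{\mu^2}\Big),\qquad\Omega=-\frac{\Delta}{2\mu^2(1+\mu^2)},\qquad\varphi=-\frac{\zeta}{\mu(1+\mu^2)} .$$
It gives
$$\widetilde{\vec r}=\vec r-\frac{2\mu\zeta}{(1+\mu^2)\Delta}f_1,\qquad\widetilde\rho_i=\rho_i-\frac{2\mu\zeta\xi_i}{\Delta},$$
which are Zhou's formulas. There $\xi$ belongs to a finite dimensional family, while Theorem 1 allows every solution of (3).

## 4 Isometric immersion of space forms with arbitrary normal curvature

We use the model
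$$M_n(K)=\{(\hat z,z_0)\in\mathbf R^n\times\mathbf R\mid K|\hat z|^2+z_0^2=1\},\qquad ds_n^2=|d\hat z|^2+K\,dz_0^2,$$
with $z_0>0$ if $K\le0$. The base point is $o=(0,1)$.

Let $f$ be an isometric immersion of an open subset of $M_n(K)$ into $M_m(K)$. By the Gauss equation, $\langle I\!I(a,b),I\!I(c,d)\rangle$ is symmetric in all four arguments. Cartan's theorem on such forms [4, 13] says the following. If the values of $I\!I$ at a point span a space of dimension $r$, then its kernel has dimension at least $n-r$. If equality holds, then
$$I\!I=\sum_{i=1}^r\phi_i^2\,\vec n_i \tag{22}$$
with linearly independent 1-forms $\phi_i$ and orthonormal normals $\vec n_i$.

We say that $f$ has *type $r$* if equality holds at every point with the same $r\ge1$. For $m=n+r$, this means just that the relative nullity has its least possible value $n-r$. By the Ricci equation, the normal bundle is flat exactly when the $\phi_i$ are mutually orthogonal. The immersions of [18] are those with $m=2n$, $r=n$ and orthogonal $\phi_i$.

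The decomposition (22) is locally smooth. Indeed, modulo the kernel, choose one shape operator which is positive definite and another with simple eigenvalues relative to it. Their relative eigendirections are smooth and dual to the $\phi_i$.

### 4.1 Local immersions

Let $V=\mathbf R^{m,n}$. For $Y=(y,z)\in V$, put $Q=\langle Y,Y\rangle=|y|^2-|z|^2$ and
$$\pi_m(Y)=\frac{(2y,\,1-KQ)}{\nu},\qquad\pi_n(Y)=\frac{(2z,\,1+KQ)}{\nu}, \tag{23}$$
where $\nu>0$ is given by
$$\nu^2=(1-KQ)^2+4K|y|^2=(1+KQ)^2+4K|z|^2. \tag{24}$$
The domain is $V$ if $K\ge0$, and $\{\nu^2>0,\ |Q|<1\}$ if $K=-1$. The map $(\pi_m,\pi_n)$ is a diffeomorphism onto the subset $y_0+z_0>0$ of $M_m(K)\times M_n(K)$. Its inverse is Pogorelov's map $Y=(\hat y,\hat z)/(y_0+z_0)$. Moreover,
$$\pi_m^*ds_m^2-\pi_n^*ds_n^2=4\nu^{-2}\langle dY,dY\rangle. \tag{25}$$
For $K=0$ this is clear. For $K=\pm1$, the vector $(2y,1-KQ,2z,1+KQ)$ is null for the difference of the two ambient inner products, and its differential has square $4\langle dY,dY\rangle$. Dividing it by $\nu$ gives (25).

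A totally null subspace of $T M_m(K)\oplus TM_n(K)$ meets neither summand. So (23) identifies graphs of local isometric immersions with totally null $n$-dimensional submanifolds of $V$.

Let $T$ be the tangent bundle of such a submanifold. The normal bundle of $f$ is naturally $T^\perp/T$, and $I\!I$ is the second covariant derivative of the graph modulo $T$. A conformal change of the ambient metric alters this derivative only by terms in $T$, because $T$ is null. Hence $I\!I$ corresponds to the ordinary second derivative in $V$ modulo $T$. The two inner products on $T^\perp/T$ differ by a positive factor.

Now let $f$ have type $r$, with $f(o)=o$, and let $\mathcal Y$ be the corresponding null immersion. Write its second derivative modulo $T$ in the form (22), with the $\vec n_i$ orthonormal in $T^\perp/T$. Take a frame $W_1,\dots,W_n$ with $\phi_i(W_j)=\delta_{ij}$, and put $\vec n_j=0$ for $j>r$. The derivative along $W_j$ of any section of $T$ is then a multiple of $\vec n_j$ modulo $T$.

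For $j,k\ne i$, compare the $\vec n_i$-components of
$$[W_j,W_k]W_i\mathcal Y=W_j(W_kW_i\mathcal Y)-W_k(W_jW_i\mathcal Y).$$
Both vectors in parentheses lie in $T$, so $\phi_i([W_j,W_k])=0$. By the Frobenius theorem, $\phi_i=\sqrt{\rho_i}\,dx_i$ with $\rho_i>0$ and $x_i(o)=0$. Complete $x=(x_1,\dots,x_r)$ to a coordinate system by functions $x_{r+1},\dots,x_n$ which are linear in $\mathcal Y$. Put $X_i=\rho_i^{-1}\partial_i\mathcal Y$ for $i\le r$. Then $X_i'\equiv\vec n_i$ modulo $T$.

Unless $j=k\le r$, the vector $\partial_j\partial_k\mathcal Y$ lies in $T$ and is annihilated by those linear functions. So it is a combination of $X_1,\dots,X_r$. Let $l\le r$ with $l\ne j,k$. The coefficient of $X_l$ is the $\vec n_l$-component of $\partial_l\partial_j\partial_k\mathcal Y=\partial_j(\partial_l\partial_k\mathcal Y)$, which is zero. Consequently
$$\mathcal Y=Y(x)+\sum_{a>r}x_aN_a(x),$$
where $\partial_iN_a$ is a multiple of $X_i$ and $\langle N_a,X_i\rangle=0$.

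On $x_{r+1}=\dots=x_n=0$ we also get $\partial_jX_i=\beta_{ij}X_j+\alpha_{ij}X_i$ for $j\ne i$. Then $\partial_jX_i'\equiv\alpha_{ij}X_i'$ modulo $T$. Since $X_i'$ is a unit vector, $\alpha_{ij}=0$. Thus $Y$ is a null net, and Theorem 3 provides data for it, with $h_i(0)=\rho_i(0)>0$.

Suppose $Z$ is orthogonal to all $X_i$ and each $\partial_iZ$ is a multiple of $X_i$. Repeated differentiation and Lemma 1 give
$$\langle Z,X_i'\rangle=\langle Z,X_i''\rangle=0,\qquad\partial_iZ=\langle Z,X_i'''\rangle X_i. \tag{26}$$
So $Z$ is determined by $Z(0)$. By (7), the vectors $X_i,X_i',X_i''$ at $0$ span the same space as the seed. Hence $Z(0)$ is orthogonal to the seed and $Z=Z_{Z(0)}$. This applies to each $N_a$. The vectors $N_a(0)$ span a totally null space $E$ of dimension $n-r$.

Conversely, take data with $h_i(0)>0$ and a totally null $(n-r)$-dimensional space $E$ orthogonal to the seed. Put $\mathcal Y=Y+Z_v$ for $v\in E$. This is an immersion near $(x,v)=0$. By Theorem 2 the products $\langle Z_v,Z_{v'}\rangle$ are constant, hence zero, so it is totally null. Modulo $T$, its only nonzero second derivatives are the $\partial_i^2\mathcal Y$, which are nonzero multiples of the orthonormal vectors $X_i'$. So it has type $r$.

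Call an immersion *algebraic* if its graph is semialgebraic. By (23), this holds on a small coordinate box when $\mathcal Y$ is rational. Together with Theorem 4, we have proved:

**Theorem 5.** *Let $K=0,\pm1$, $1\le r\le n$ and $m\ge n+r$. The germs of isometric immersions $f:M_n(K)\to M_m(K)$ of type $r$ with $f(o)=o$ are exactly those given by $f(\pi_n(\mathcal Y))=\pi_m(\mathcal Y)$, where*
$$\mathcal Y(x,v)=v+\sum_{j=1}^r\int_0^{x_j}\big(h_j(t)+\langle v,c_j'''(t)\rangle\big)u_j(x;t)\,dt,\qquad v\in E. \tag{27}$$
*Here $u$ solves (15) for arbitrary data in $\mathbf R^{m,n}$ with $h_j(0)>0$, and $E$ is a totally null $(n-r)$-dimensional space orthogonal to the seed.*

*For every $k$, each such $f$ is, on a neighbourhood of $o$, a $C^\infty$ limit of algebraic isometric immersions of type $r$ with the same $k$-jet at $o$.*

### 4.2 Extension to global immersions

Let $r=n\ge2$. Take a germ of type $n$, with null net $Y$ and data as in Theorem 5. We change the data away from $0$ so that the kernel has small support in both variables.

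Let $\theta(s)=\theta_1(s/\varepsilon)$, where $\theta_1$ is a fixed smooth function equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Put $\hat c_i=\theta c_i$ and
$$\hat B_{ij}(s,t)=\theta(s)\theta(t)B_{ij}(s,t)+(1-\theta(t))\langle\hat c_i(s),g_j^0(t)\rangle-(1-\theta(s))\langle g_i^0(s),\hat c_j(t)\rangle .$$
These functions are defined for all real $s,t$ and have the required symmetry and divisibility. They agree with $c$ and $B$ for $|s|,|t|\le\varepsilon$. The new kernel is
$$\begin{aligned}\hat A_{ij}(s,t)={}&\big\langle\theta(s)g_i^0(s)+\tfrac12\hat c_i(s),\ \hat c_j'''(t)\big\rangle-\big\langle\hat c_i(s),(\theta g_j^0)'''(t)\big\rangle\\&+\theta(s)\,\partial_t^3\big(\theta(t)B_{ij}(s,t)\big).\end{aligned}$$
It is supported in $[-2\varepsilon,2\varepsilon]^2$. It is bounded independently of $\varepsilon$, because $\hat c=O(\varepsilon^3)$, $\hat c'''=O(1)$, $(\theta g^0)'''=O(\varepsilon^{-3})$, and $B$ is divisible by $t^3$.

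Thus $\|\hat{\mathcal A}_x\|=O(\varepsilon)$ uniformly in $x$. For small $\varepsilon$, the kernel is admissible on every box. Its resolvent is uniformly bounded and supported in the same square.

Before choosing $\varepsilon$, fix an open interval $I\ni0$ and positive functions $\hat h_i$ on $I$ which equal $h_i$ near $0$. Theorem 2 gives a null net $\hat Y=(y,z)$ on $I^n$ which equals $Y$ near $0$. By (15) and (18),
$$\hat X_i=g_i^0(x_i)+O(\varepsilon),\qquad\hat\rho_i=\hat h_i(x_i)+O(\varepsilon),\qquad\hat Y=\sum_i\int_0^{x_i}\hat h_ig_i^0\,ds+O(\varepsilon), \tag{28}$$
uniformly on $I^n$. The first two errors vanish when $|x_i|\ge2\varepsilon$. Hence all $\hat\rho_i$ are positive for small $\varepsilon$, and the corresponding immersion has type $n$ wherever (23) is defined. It remains to choose $I$ and the $\hat h_i$.

**A) $K=0$.** Take $I=(-\delta,\delta)$, and choose $\hat h_i$ so that $t_i=\int_0^{x_i}\hat h_i\,ds$ maps $I$ onto $\mathbf R$. Choose first $\delta$ and then $\varepsilon$ small. By (28), $\partial\hat Y/\partial t_i$ is then as close to $g_i^0(0)$ as we wish, uniformly on $\mathbf R^n$.

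The vectors $g_i^0(0)$ span a totally null $n$-plane. After a fixed linear change of $t$, we therefore have
$$\|dz-1\|\le\kappa,\qquad\|dy-U\|\le\kappa\qquad\text{on }\mathbf R^n, \tag{29}$$
where $U:\mathbf R^n\to\mathbf R^m$ is a linear isometric embedding and $\kappa$ is arbitrarily small. So $z$ is a diffeomorphism of $\mathbf R^n$, and $|y(t)-y(t')|\ge(1-\kappa)|t-t'|$. The immersion $2z\mapsto2y$ is a proper embedding.

**B) $K=1$.** Take $I=\mathbf R$ and $\hat h_i=1$ outside a compact set. By (28), $\hat Y=\sum_i\int_0^{x_i}g_i^0\,ds+O(1)$. The Euclidean norm of $\hat Y$ is therefore comparable to $|x|^3$ for large $x$, and
$$Q=-\frac1{12}\sum_ix_i^4+O(1+|x|^3). \tag{30}$$
Since $\hat Y$ is a proper null immersion, $|dz|^2=|dy|^2$ is a complete Riemannian metric. Hence $z:\mathbf R^n\to\mathbf R^n$ is a covering, and so a diffeomorphism.

In particular $z=0$ only at $x=0$, where $Q=0$. So the local diffeomorphism $\pi_n\circ\hat Y$ omits the point $-o$. By (30), it tends to $-o$ as $|x|\to\infty$. It is therefore a proper local diffeomorphism into $S^n\setminus\{-o\}$, and hence a diffeomorphism onto that set.

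**C) $K=-1$.** Make the choices of case A. In the Klein models, $\pi_n$ and $\pi_m$ are represented by
$$\bar\pi_n=\frac{2z}{1-Q},\qquad\bar\pi_m=\frac{2y}{1+Q}.$$
On $|t|\le1$, (29) shows that $Q$ is $O(\kappa)$ in $C^1$. So these maps are $C^1$-close to $2t$ and $2Ut$. For small $\kappa$ both are embeddings, and the image of the first contains the closed unit ball. By (24),
$$(1-Q)^2(1-|\bar\pi_n|^2)=(1+Q)^2(1-|\bar\pi_m|^2).$$
Thus $\bar\pi_m\circ\bar\pi_n^{-1}$ embeds the closed unit ball of $\mathbf R^n$ in that of $\mathbf R^m$, taking interior to interior and boundary to boundary.

The set $|t|\le1$ lies in a compact box in $I^n$. Theorem 4 applies on that box, and the same argument applies to all sufficiently close rational approximations.

These three cases give the following result.

**Theorem 6.** *Let $n\ge2$, and let $f$ be a germ at $o$ of an isometric immersion $M_n(K)\to M_m(K)$ of type $n$. This includes every germ $M_n(K)\to M_{2n}(K)$ with zero relative nullity. Then $f$ is the germ of a map of type $n$ which is*

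1. *a proper isometric embedding $\mathbf R^n\to\mathbf R^m$, if $K=0$;*
2. *an isometric immersion $S^n\setminus\{-o\}\to S^m$, if $K=1$;*
3. *a proper isometric embedding $M_n(-1)\to M_m(-1)$ which extends to a smooth embedding of the closed Klein ball, if $K=-1$.*

*In the last case, for every $k$, the embedding is a $C^\infty$ limit on the closed ball of algebraic isometric embeddings with the same properties and the same $k$-jet at $o$.*

**Remark 2.** For $n\ne3,7$, the puncture in the second case cannot be avoided. An immersion of type $n$ of the whole sphere would split $TS^n$ into the $n$ line fields determined by (22). As $S^n$ is simply connected, it would be parallelizable. This happens only for $n=1,3,7$ [2].

### 4.3 Examples

**(1) Solutions derived from the trivial data.** Take the seed (13), $c=B=0$, $h_i=1/\varepsilon$ and $x_i=\varepsilon t_i$. For $K=-1$, the immersion in the Klein models is
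$$\frac{\big(t_i+\frac13\varepsilon^2t_i^3\big)_{i=1}^n}{1+\frac1{12}\varepsilon^2\sum_kt_k^4}\ \longmapsto\
\frac{\big(t_i-\frac13\varepsilon^2t_i^3,\ \varepsilon t_i^2\big)_{i=1}^n}{1-\frac1{12}\varepsilon^2\sum_kt_k^4},$$
where $|t|\le2$ and the left side lies in the unit ball. For small $\varepsilon>0$, the argument of case C shows that this is a proper algebraic isometric embedding $M_n(-1)\to M_{2n}(-1)$ with zero relative nullity.

As $\varepsilon\to0$, the coordinates $t_i$ tend to the Cartesian coordinates of the Klein ball. For $n\ge2$ these are not orthogonal in the hyperbolic metric. So the normal bundle is not flat for small $\varepsilon$.

**(2) Solutions derived from the standard torus.** Let $Y=(\cos x_i,\sin x_i;\,x_i)_{i=1}^n$. Then $\rho_i=1$ and $X_i=(\vec q_i;1)$ in the $i$th copy of $\mathbf R^{2,1}$, where $\vec q_i=(-\sin x_i,\cos x_i)$. For arbitrary $2\pi$-periodic functions $\psi_i(x_i)$, put
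$$F=\big(\psi_i''\vec q_i^{\,\prime}-\psi_i'''\vec q_i;\ -\psi_i'-\psi_i'''\big)_{i=1}^n,\qquad
\Delta=\langle F,F\rangle=\sum_i\big(\psi_i''^{\,2}-2\psi_i'\psi_i'''-\psi_i'^{\,2}\big).$$
Then $\xi_i=-\psi_i''-\psi_i''''$ and $\eta_i=\psi_i'$. Theorem 1 gives
$$(\widetilde y,\widetilde z)=Y-\frac{2\sum_k\psi_k}{\Delta}\,F .$$

For $\psi=(\sin x_1,0,\dots,0)$ we have $\Delta=1$, and the result is a reflected standard torus. For every $\psi$ which is $C^4$-close to this one, $\widetilde z$ induces a diffeomorphism of $\mathbf R^n/2\pi\mathbf Z^n$. So $\widetilde y\circ\widetilde z^{-1}$ is an isometric embedding of the same flat torus in $\mathbf R^{2n}$.

For $\psi=(\sin x_1,\varepsilon\sin2x_2,0,\dots,0)$, the $z$-components of $\widetilde X_1$ and $\widetilde X_2$ have Euclidean inner product $-12\varepsilon+O(\varepsilon^2)$ at $x=0$. For small $\varepsilon\ne0$, the normal bundle of this torus is therefore not flat.
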